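\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vn}{\varnothing}

\title{The Exact Domain of the Cycle Characterization\\ of Constrained Efficient Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When schools are indifferent among groups of students, one stable matching can Pareto dominate another. Stable matchings that are undominated in this sense are called \emph{constrained efficient}. Bando, Imamura, and Kawase characterized them by cycles, and computed them in polynomial time, for choice correspondences that satisfy path-independence (PI) and the law of aggregate demand (LAD). We determine exactly how far their theorem extends. First, we show that it holds whenever the correspondences satisfy four exchange conditions, which we call \emph{regularity}. Neither PI, LAD, acceptance, nor rationalizability is required. Second, we prove that regularity is necessary. For \emph{every} correspondence that is not regular, the characterization fails in a market whose other schools have one seat each. Moreover, testing constrained efficiency is coNP-complete in markets made of copies of that correspondence and single-seat schools. Within the PI class, the dividing line is monotonicity of the largest size of a chosen set, which is strictly weaker than LAD. Finally, we answer an open question of the same authors by giving a PI and LAD correspondence on five students that no ordinally concave function rationalizes.
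\end{abstract}

\section{Introduction}
School priorities often leave several groups of applicants equally eligible. A school is then described by a \emph{choice correspondence}, which lists all the groups that it may admit from a given pool. Breaking the ties in advance produces a stable matching, but some other stable matching may be better for the students. We would therefore like to recognize the \emph{constrained efficient} matchings, which admit no stable Pareto improvement, and to reach one from a given stable matching.

For responsive priorities, \citet{EE08} solved both problems with improvement cycles. \citet[Theorem~6]{BIK25} extended the solution to correspondences that satisfy \emph{path-independence (PI)} and the \emph{law of aggregate demand (LAD)}. They proved that a stable matching is constrained efficient if and only if it is maximal and has no \emph{potentially-stable improvement cycle (PSIC)}. They also observed that some correspondences outside their class, such as admissions by a committee, obey the same characterization, and they asked for a theory that covers such cases.

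In this paper, we identify the exact class of correspondences for which the theorem is true. We call its members \emph{regular}. Regularity consists of substitutability, a size condition, a version of the bridging property of \citet{EKKO22}, and a condition on performing two replacements at once.

First, the characterization and the polynomial-time algorithm hold for all regular correspondences (Theorem~\ref{thm:main}). The class contains the PI and LAD correspondences and admissions by a committee. It also contains correspondences that are neither rationalizable nor acceptant, such as those of a school whose divisions have their own committees and share a matroid constraint.

Second, every failure of regularity destroys both conclusions (Theorem~\ref{thm:converse}). Fix any correspondence that is not regular. One school with this correspondence, together with single-seat schools, suffices to refute the characterization. With many copies of that school, testing constrained efficiency is coNP-complete. Hence, once single-seat schools with ties are allowed, and unless $\mathrm{P}=\mathrm{NP}$, no method can test constrained efficiency efficiently on a larger domain than cycles do.

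Third, we clarify the hypotheses of \citet{BIK25}. A PI correspondence is regular exactly when the largest size of a chosen set is monotone in the pool (Theorem~\ref{thm:PI}). So LAD can be weakened, but it cannot be dropped. Those authors also left open whether every PI correspondence is rationalized by an ordinally concave function. The answer is no, even under LAD (Theorem~\ref{thm:oc}).

\subsection{Related Work}
PSICs were introduced by \citet{EK19} for acceptant and substitutable correspondences. \citet{EKKO22} introduced bridging. For acceptant correspondences, they showed that it is sufficient, and in a maximal-domain sense necessary, for one half of the characterization: the absence of a PSIC implies constrained efficiency (see also \citealp[Appendix~D]{BIK25}). Our condition (R3) adapts their property to correspondences that need not be acceptant. Our Lemma~\ref{lm:exists} and Case~3 of Theorem~\ref{thm:converse}(a) are the counterparts of their two results. What we add is an exact condition for both halves, without assuming acceptance or substitutability, and the complexity dichotomy.

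The idea of executing a cycle without shortcuts comes from \citet{BIK25} and is familiar from matroid intersection. Our treatment of vacancies follows the vacancy chains of \citet{BRR97}. The last step of our reduction is the standard encoding of satisfiability by a path avoiding forbidden pairs \citep{GMO76}. Hardness for budget constraints was shown earlier by Imamura and Kawase (see \citealp[Remark~4]{BIK25}).

\citet{KO21} extended improvement cycles to priorities given by partial orders. Examples of \citet{DGY19} and \citet{KO26} show that the method can fail without transitivity. Section~\ref{sec:app} recovers the cycle characterization for partial orders and strengthens the negative finding to coNP-completeness. \citet{YHKY} proved that a single-valued choice function is PI if and only if an ordinally concave function rationalizes it. Theorem~\ref{thm:oc} shows that this equivalence does not survive ties.

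\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:regular} defines regularity and compares it with PI and ordinal concavity. Section~\ref{sec:matching} states and proves the two main theorems. Section~\ref{sec:app} classifies several admission rules, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
Let $I$ be a finite set of students. We write $X+i$ for $X\cup\{i\}$ and $X-i$ for $X\setminus\{i\}$, with $X\pm\emptyset=X$.

\subsection{Choice Functions}
A \emph{choice function} $C$ selects a set $C(X)\subseteq X$ for each $X\subseteq I$. It is \emph{substitutable} if $C(X)\cap Y\subseteq C(Y)$ whenever $Y\subseteq X$. It satisfies \emph{irrelevance of rejected contracts (IRC)} if $C(Y)=C(X)$ whenever $C(X)\subseteq Y\subseteq X$. It is \emph{PI} if $C(X\cup Y)=C(C(X)\cup Y)$ for all $X,Y$, which is equivalent to substitutability together with IRC \citep{AM81}. It satisfies \emph{LAD} if $|C(Y)|\le|C(X)|$ whenever $Y\subseteq X$. Substitutability and LAD together imply IRC, and hence PI.

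\subsection{Choice Correspondences}
A \emph{choice correspondence} $\C$ assigns a nonempty family $\C(X)\subseteq 2^X$ to each $X\subseteq I$. Let $\C^*(X)$ be the family of inclusion-maximal members of $\C(X)$, and let
\[
r(X)=\max\{|A|: A\in\C(X)\}.
\]
We call $r$ the \emph{rank} of $\C$. It is \emph{monotone} if $r(Y)\le r(X)$ whenever $Y\subseteq X$. The correspondence is \emph{acceptant} if, for some $q$, all members of $\C(X)$ have size $\min\{q,|X|\}$. A function $u\colon 2^I\to\mathbb{R}\cup\{-\infty\}$ with $u(\emptyset)=0$ \emph{rationalizes} $\C$ if $\C(X)$ is the set of maximizers of $u$ on $2^X$ for every $X$.

Suppose that $w\colon I\to\mathbb{R}$ gives distinct total weights to distinct sets. Let $C^w(X)$ be the heaviest member of $\C(X)$. Following \citet{BIK25}, we say that $\C$ is \emph{PI} (respectively, \emph{LAD}) if every such $C^w$ is. We use one of their results, and only in our statements about PI correspondences.

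\begin{prop}[{\citealp[Theorem~3 and Proposition~1]{BIK25}}]\label{prop:BIK}
If $\C$ is PI, then every member of $\C^*(X)$ has size $r(X)$.
\end{prop}

A \emph{membership oracle} tells whether $A\in\C(X)$. An \emph{extension oracle} receives $X$ and a subset $A$ of some member of $\C(X)$, and returns a member of $\C^*(X)$ that contains $A$.

\section{Regular Choice Correspondences}\label{sec:regular}
Let $A\in\C(X)$. A \emph{continuation} of $(X,A)$ is a pair $(Y,B)$ with
\[
Y\subseteq X,\qquad B\in\C(Y),\qquad A\cap Y\subseteq B.
\]
Thus the students of $X\setminus Y$ withdraw, and the school chooses again without dismissing anyone. A student $b\in X\setminus A$ \emph{replaces} $a\in A$ at $(X,A)$ if $A-a+b\in\C(X-a)$.

\begin{df}
A choice correspondence $\C$ is \emph{regular} if the following hold for every $X\subseteq I$ and $A\in\C^*(X)$. Continuations and replacements refer to $(X,A)$.
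\begin{description}
\item[(R1) Substitutability.] For every $Y\subseteq X$, there is a continuation $(Y,B)$.
\item[(R2) Size.] If $Y\subseteq X$ and $B\in\C(Y)$, then $|B|\le|A|$.
\item[(R3) Bridging.] If $(Y,B)$ is a continuation with $|B|=|A|$ and $a\in A\setminus B$, then some student in $\bigl(B\cup(X\setminus Y)\bigr)\setminus A$ replaces $a$.
\item[(R4) Square.] Let $a_1,a_2\in A$ and $b_1,b_2\in X\setminus A$ be distinct. If $b_q$ replaces $a_p$ exactly when $p=q$, then $A-a_1-a_2+b_1+b_2\in\C(X-a_1-a_2)$.
\end{description}
\end{df}

Condition (R1) extends at once to all $A\in\C(X)$, and it is the first of the two substitutability conditions of \citet{Sot99}. Condition (R2) says that $r$ is monotone and that all members of $\C^*(X)$ have size $r(X)$.

\subsection{Simultaneous Replacements}
Although (R4) mentions only two replacements, regularity allows any number of them.

\begin{lm}\label{lm:multi}
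Let $\C$ be regular and $A\in\C^*(X)$. Let $a_1,\dots,a_k\in A$ and $b_1,\dots,b_k\in X\setminus A$ be distinct, and suppose that $b_q$ replaces $a_p$ exactly when $p=q$. Then
\[
(A\setminus\{a_1,\dots,a_k\})\cup\{b_1,\dots,b_k\}\in\C(X\setminus\{a_1,\dots,a_k\}).
\]
\end{lm}
\begin{proof}
We use induction on $k$, the case $k\le1$ being immediate. Put $X'=X-a_1$ and $A'=A-a_1+b_1$. Then $A'\in\C^*(X')$ by (R2). It suffices to show, for $p,q\ge2$, that $b_q$ replaces $a_p$ at $(X',A')$ exactly when $p=q$.

If $p=q$, this is (R4). Conversely, suppose that $b_q$ replaces $a_p$ at $(X',A')$. Then
\[
(X-a_1-a_p,\ A-a_1-a_p+b_1+b_q)
\]
is a continuation of $(X,A)$. By (R3), either $b_1$ or $b_q$ replaces $a_p$ at $(X,A)$. Since $p\ne1$, we obtain $p=q$.
\end{proof}

\subsection{Regularity and PI}
\begin{thm}\label{thm:PI}
A PI correspondence satisfies (R1), and it is regular if and only if its rank is monotone. In that case, an extension oracle can be simulated in polynomial time with a membership oracle.
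\end{thm}
\begin{proof}
For an ordering $i_1,\dots,i_n$ of $I$, let $C=C^w$ with $w(i_k)=2^{-k}$. This function is PI and picks the lexicographically first member of $\C(Z)$. That member is inclusion-maximal, so $|C(Z)|=r(Z)$ by Proposition~\ref{prop:BIK}.

Fix $A\in\C^*(X)$. If the ordering begins with $A$, then $C(X)=A$, and substitutability of $C$ gives (R1). By Proposition~\ref{prop:BIK}, (R2) is equivalent to monotonicity of $r$. Assume from now on that $r$ is monotone.

For (R3), take an ordering that begins with $A$ and continues with $B\setminus A$. Its restriction to $Y$ begins with $B$, and $r(Y)\le|A|=|B|$. Hence $C(Y)=B$. Since $Y\subseteq X-a$, we have $r(X-a)=|A|$. Substitutability then gives $C(X-a)=A-a+b$ for some $b\in X\setminus A$, and this $b$ replaces $a$. If $b\in Y$, substitutability also gives $b\in C(Y)=B$. This proves (R3).

For (R4), take an ordering that begins with $A$ and continues with $b_1,b_2$. The set $C(X-a_p)$ contains $A-a_p$, has at most $|A|$ elements, and weighs at least as much as $A-a_p+b_p$. So it equals $A-a_p+b_q$ for some $q\le p$, and the hypothesis of (R4) forces $q=p$. By substitutability, $C(X-a_1-a_2)$ contains $A-a_1-a_2+b_1+b_2$. By monotonicity of $r$, it equals this set.

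Finally, to extend a set $A$ within $X$, take an ordering that begins with $A$ and return $C(X)$. We compute it one student at a time, as in \citet[Proposition~3]{BIK25}. The set $C(Z+i)$ lies in $C(Z)+i$ and has at least $|C(Z)|$ elements. It is therefore the heaviest member of $\C(Z+i)$ among at most $|Z|+2$ candidates.
\end{proof}

For a PI correspondence, LAD implies that the rank is monotone, because $|C^w|=r$ for positive $w$. The converse fails.

\begin{ex}
Let $I=\{a,b,c\}$. If $a\in X$, let $\C(X)$ consist of all subsets of $X$ that contain $a$. Otherwise, let $\C(X)=\{X\}$. Each $C^w$ rejects exactly the students among $b,c$ with negative weight, and it does so only when $a$ is present. Hence $\C$ is PI, and $r(X)=|X|$ is monotone. If $w(b),w(c)<0$, then $C^w(\{b,c\})=\{b,c\}$ and $C^w(I)=\{a\}$, so LAD fails.
\end{ex}

\subsection{PI without Ordinal Concavity}
A function $u$ is \emph{ordinally concave} if, for all $X,X'\subseteq I$ and $i\in X\setminus X'$, some $j\in(X'\setminus X)\cup\{\emptyset\}$ satisfies one of the following:
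\begin{itemize}
\item[(i)] $u(X)<u(X-i+j)$;
\item[(ii)] $u(X')<u(X'+i-j)$;
\item[(iii)] $u(X)=u(X-i+j)$ and $u(X')=u(X'+i-j)$.
\end{itemize}
Such a function rationalizes a PI correspondence \citep[Theorem~5]{BIK25}. The converse, left open there, is false.

\begin{thm}\label{thm:oc}
There is a PI and LAD correspondence on five students that no ordinally concave function rationalizes.
\end{thm}
\begin{proof}
Let $Q=\{a,b,c,d\}$ and $I=Q+y$. Define
\[
\C(X)=\begin{cases}
\{Z\subseteq X\cap Q:|Z|=2\} & \text{if } |X\cap Q|\ge2,\\
\{X\cap Q\} & \text{if } X\cap Q=\{a\}\text{ or }X\cap Q=\{b\},\\
\{X\} & \text{otherwise}.
\end{cases}
\]
The function $C^w$ takes the two heaviest students of $X\cap Q$, or all of them if there are fewer. It takes an available $y$ exactly when $X\cap Q$ is contained in $\{c\}$ or in $\{d\}$. Hence $C^w$ is substitutable. Its size is $2$ if $X$ contains $\{c,y\}$, $\{d,y\}$, or two students of $Q$, and it is $\min\{1,|X|\}$ otherwise. So $C^w$ satisfies LAD, and therefore PI.

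Suppose that an ordinally concave $u$ rationalizes $\C$. Every two-element set $Z\subseteq Q$ is a global maximizer of $u$, so (ii) is impossible for $X'=Z$. Consequently,
\begin{equation}\label{eq:oc}
u(X)\le\max\{u(X-i+j): j\in(Z\setminus X)\cup\{\emptyset\}\}\qquad(i\in X\setminus Z).
\end{equation}
Let $\alpha=\max\{u(\{a\}),u(\{b\})\}$. Since $\C(\{a,y\})=\{\{a\}\}$ and $\C(\{b,y\})=\{\{b\}\}$, the sets $\emptyset$, $\{y\}$, $\{a,y\}$, and $\{b,y\}$ all have utility below $\alpha$. Apply \eqref{eq:oc} with $X=\{c,y\}$, $i=c$, and $Z=\{a,b\}$. Together with $\C(\{c,y\})=\{\{c,y\}\}$, it gives
\[
u(\{c\})<u(\{c,y\})<\alpha .
\]
Likewise, $u(\{d\})<\alpha$. Now apply \eqref{eq:oc} with $Z=\{c,d\}$ to $X=\{a\}$ and to $X=\{b\}$. We obtain $\alpha\le\max\{u(\emptyset),u(\{c\}),u(\{d\})\}<\alpha$, a contradiction.
\end{proof}

\section{Constrained Efficient Matching}\label{sec:matching}

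\subsection{Matching Model}
A \emph{market} consists of the students $I$, a finite set $S$ of schools, a strict preference $\succ_i$ over $S\cup\{\vn\}$ for each student, and a choice correspondence $\C_s$ with rank $r_s$ for each school. A \emph{matching} $\mu$ assigns each student $i$ to $\mu(i)\in S\cup\{\vn\}$, and $\mu(s)$ is the set of students assigned to $s$. Let
\[
D_s(\mu)=\{i\in I: s\succeq_i\mu(i)\}.
\]
A matching is \emph{individually rational} if $\mu(i)\succeq_i\vn$ for all $i$. It is \emph{stable} if, in addition, $\mu(s)\in\C_s(D_s(\mu))$ for all $s$.\footnote{\citet{BIK25} require $\mu(s)\in\C_s(Y)$ whenever $\mu(s)\subseteq Y\subseteq D_s(\mu)$. The two definitions agree under IRC for correspondences, which says that $A\in\C(X)$ and $A\subseteq Y\subseteq X$ imply $A\in\C(Y)$. All PI correspondences and all rationalizable ones have this property.} A stable matching is \emph{maximal} if $|\mu(s)|=r_s(D_s(\mu))$ for all $s$.

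An \emph{upgrade} of a stable matching $\mu$ is a stable matching $\nu$ with $\nu(i)\succeq_i\mu(i)$ for all $i$. A student \emph{moves} if $\nu(i)\ne\mu(i)$. The matching $\mu$ is \emph{constrained efficient} if its only upgrade is $\mu$ itself.

The \emph{exchange graph} of $\mu$ has the students as vertices. It has an arc $b\to a$ if $\mu(a)$ is a school $s$ and $b$ replaces $a$ at $(D_s(\mu),\mu(s))$ under $\C_s$. In particular, $s\succ_b\mu(b)$. A \emph{PSIC} is a directed cycle of this graph.

\subsection{Main Results}
\begin{thm}\label{thm:main}
Suppose that every $\C_s$ is regular. A stable matching is constrained efficient if and only if it is maximal and has no PSIC. Moreover, a constrained efficient upgrade of a given stable matching $\mu$ can be computed in polynomial time with membership and extension oracles. If $\mu$ is maximal, membership oracles suffice.
\end{thm}

To state the converse, we use two kinds of single-seat schools. An \emph{ordinary seat} has a weak priority order and chooses any one student of highest priority from a nonempty pool. An \emph{optional seat} may choose any one student or nobody. Both kinds are PI and LAD. A \emph{copy} of a correspondence $\C$ is obtained by renaming its students; it ignores all other students of the market.

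\begin{thm}\label{thm:converse}
Let $\C$ be any fixed choice correspondence that is not regular.
\begin{itemize}
\item[(a)] The characterization in Theorem~\ref{thm:main} fails in some market that consists of one copy of $\C$ and single-seat schools.
\item[(b)] For markets that consist of copies of $\C$ and single-seat schools, deciding whether a given stable matching is constrained efficient is coNP-complete.
\end{itemize}
If $\C$ satisfies (R1), ordinary seats suffice in both statements.
\end{thm}

Thus the regular correspondences form the unique largest domain that contains the single-seat schools and on which the characterization holds. For PI correspondences, the theorems take the following form.

\begin{coro}\label{cor:PI}
\leavevmode
\begin{itemize}
\item[(i)] If every $\C_s$ is PI with monotone rank, then Theorem~\ref{thm:main} holds with membership oracles only.
\item[(ii)] If $\C$ is PI and its rank is not monotone, then both parts of Theorem~\ref{thm:converse} hold with ordinary seats only.
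\item[(iii)] If $C$ is a PI choice function that violates LAD, then it is NP-hard to find any constrained efficient matching in markets that consist of copies of $C$ and ordinary seats.
\end{itemize}
\end{coro}

Parts (i) and (ii) follow from Theorems~\ref{thm:PI}, \ref{thm:main}, and~\ref{thm:converse}. Part (iii) is proved at the end of this section.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{lm}\label{lm:cont}
Let $\nu$ be an upgrade of a stable matching $\mu$.
\begin{itemize}
\item[(i)] For every $s$, the pair $(D_s(\nu),\nu(s))$ is a continuation of $(D_s(\mu),\mu(s))$.
\item[(ii)] If $\mu$ is maximal and every $\C_s$ satisfies (R2), then $|\nu(s)|=|\mu(s)|$ for every $s$, and every student who moves is matched under $\mu$.
\end{itemize}
\end{lm}
\begin{proof}
Clearly $D_s(\nu)\subseteq D_s(\mu)$. If $i\in\mu(s)\cap D_s(\nu)$, then $s\succeq_i\nu(i)\succeq_i s$, so $i\in\nu(s)$. This proves (i). In (ii), condition (R2) gives $|\nu(s)|\le|\mu(s)|$ for every $s$. Every student matched under $\mu$ is also matched under $\nu$. Summing over the schools shows that all these inequalities are equalities and that no other student is matched under $\nu$.
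\end{proof}

In the next three lemmas, all correspondences are regular.

\begin{lm}\label{lm:fill}
Every stable matching has a maximal upgrade. One can be computed in polynomial time with extension oracles.
\end{lm}
\begin{proof}
Starting from the given matching, we maintain an individually rational matching $\mu$ in which every $\mu(s)$ is contained in a member of $\C_s(D_s(\mu))$. Suppose that $\mu(s)\subsetneq B\in\C_s(D_s(\mu))$ for some $s$. Reassign the students of $B\setminus\mu(s)$ to $s$; each of them strictly gains. The set $D_s$ does not change, and $s$ now holds $B$. For every other school $t$, the set $D_t$ can only shrink, and $t$ keeps exactly those of its students who remain in $D_t$. So (R1) preserves the invariant.

There are at most $|I||S|$ steps, and each is found with the extension oracles. At the end, $\mu(s)\in\C_s^*(D_s(\mu))$ for every $s$. This matching is stable, and it is maximal by (R2).
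\end{proof}

\begin{lm}\label{lm:execute}
Let $\mu$ be a maximal stable matching, and take a shortest PSIC. Assigning each student on the cycle to the school of her successor gives a maximal upgrade $\nu\ne\mu$.
\end{lm}
\begin{proof}
Every student on the cycle strictly gains. Fix a school $s$, and put $X=D_s(\mu)$ and $A=\mu(s)$. Let $a_1,\dots,a_k$ be the students of $A$ on the cycle, and let $b_p$ be the predecessor of $a_p$. If $b_q$ replaced $a_p$ with $p\ne q$, the arc $b_q\to a_p$ would close a shorter cycle. Lemma~\ref{lm:multi} therefore gives $\nu(s)\in\C_s(X\setminus\{a_1,\dots,a_k\})$.

We have $\nu(s)\subseteq D_s(\nu)\subseteq X\setminus\{a_1,\dots,a_k\}$. By (R1), some member of $\C_s(D_s(\nu))$ contains $\nu(s)$. By (R2), no member has more than $|A|=|\nu(s)|$ elements. Hence $\nu(s)$ is itself a member of the largest size.
\end{proof}

\begin{lm}\label{lm:exists}
If a maximal stable matching $\mu$ has an upgrade $\nu\ne\mu$, then it has a PSIC.
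\end{lm}
\begin{proof}
Let $a$ be any student who moves. By Lemma~\ref{lm:cont}, $\mu(a)$ is a school $s$, and (R3) applies to the continuation $(D_s(\nu),\nu(s))$ of $(D_s(\mu),\mu(s))$. It yields an arc $b\to a$, where $b$ lies in $\nu(s)\setminus\mu(s)$ or in $D_s(\mu)\setminus D_s(\nu)$. In either case, $b$ moves. So every student who moves has an incoming arc from another such student, and there is a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lm:fill} and~\ref{lm:execute}, a constrained efficient matching is maximal and has no PSIC. Lemma~\ref{lm:exists} is the converse. For the algorithm, apply Lemma~\ref{lm:fill} once, unless $\mu$ is known to be maximal. Then execute shortest PSICs until none remains. The matching stays maximal, each exchange graph requires $O(|I|^2)$ membership queries, and there are at most $|I||S|$ rounds.
\end{proof}

\begin{remark}
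The extension oracle cannot be omitted in general. Let $|I|=2k$, and fix a hidden set $A$ of size $k$. Put $\C(I)=\{\emptyset,A\}$. For $X\ne I$, let $\C(X)$ consist of $\emptyset$ and all subsets of $X$ of size $\min\{k,|X|\}$. This correspondence is regular: at a maximal choice, every rejected student replaces every chosen one. If all students want this single school, the empty matching is stable. Its only constrained efficient upgrade admits $A$, and finding $A$ takes exponentially many membership queries in the worst case.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:converse}}
We first put the failure of regularity into one of four forms. In each case, we then build a counterexample and a \emph{gate}, which is a gadget with two routes that cannot both be used. One reduction from 3-SAT handles all four gates.

\subsubsection{Four Kinds of Violation}
Consider the first of (R1)--(R4) that $\C$ violates. In each case, we fix $X$ and $A\in\C^*(X)$ as follows. Continuations and replacements refer to $(X,A)$.

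\medskip\noindent\textbf{Case 1: (R1) fails.}
We may assume that, for some $x\in X$, there is no continuation of the form $(X-x,B)$. Otherwise, deleting one student at a time, and enlarging the chosen set to a maximal one at each step, would prove (R1).

\medskip\noindent\textbf{Case 2: (R2) fails.}
Take $A\in\C^*(X)$, $Y\subseteq X$, and $B_0\in\C(Y)$ with $|B_0|>|A|$ and $|X|$ minimum. We may assume $Y\subseteq X-x$ for some $x\in X$. Indeed, if $Y=X$, there is $x\in A\setminus B_0$ by maximality of $A$, and (R1) gives a member of $\C(X-x)$ containing $B_0$.

By (R1), some $B\in\C^*(X-x)$ contains $A-x$. Minimality of $X$ gives $|B|\ge|B_0|$. We thus have a continuation $(X-x,B)$ with $|B|>|A|$. Whether or not $x\in A$, the set $(B+x)\setminus A$ has at least two elements. Fix distinct $b_1,b_2$ in it with $b_1\ne x$.

\medskip\noindent\textbf{Case 3: (R3) fails.}
Fix $X$, $A$, and $a$ for which (R3) fails, and take a violating continuation $(Y,B)$ with $Y$ inclusion-maximal. Put
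\[
E=X\setminus Y,\qquad K=(B\cup E)\setminus A.
\]
Then $a\in E$, and no student of $K$ replaces $a$. Since $|B\setminus A|=|A\setminus B|=|A\cap E|$, we have $|K|=|E|$. Also $|E|\ge2$, because if $E=\{a\}$, the student of $B\setminus A$ would replace $a$.

\medskip\noindent\textbf{Case 4: (R4) fails.}
Fix $X$, $A$, and students $a_1,a_2,b_1,b_2$ that violate (R4).

\subsubsection{Networks}
We describe a market together with a stable matching $\mu$, and call the pair a \emph{network}. The \emph{home} of student $i$ is $\mu(i)$. Her \emph{list} consists of the schools that she prefers to her home, in order of preference. Any school other than these and her home is unacceptable to her. There are three kinds of schools.
\begin{itemize}
\item An ordinary seat is the home of one student, its \emph{owner}, who alone has the highest priority. The seat may have a \emph{guard}, who lists it and alone has the second highest priority. All other students are tied below them.
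\item An optional seat is nobody's home.
\item A \emph{core} $s$ is a copy of $\C$ with its own copy of the students. It is the home of the students of $A$, and the last entry on the lists of the students of $X\setminus A$. Nobody else lists it. A student $i\in X$ \emph{escapes} under $\nu$ if $\nu(i)\succ_i s$.
\end{itemize}
Unless we say otherwise, a student has home $\vn$, and her list has no further entries. The matching $\mu$ is stable, and every upgrade $\nu$ has the following properties.
\begin{description}
\item[(N1)] If someone other than the owner holds an ordinary seat, the owner moves.
\item[(N2)] If the owner of a seat $t$ with guard $g$ moves, then $\nu(g)\succeq_g t$.
\item[(N3)] If $E'$ is the set of students who escape from a core $s$, then $(X\setminus E',\nu(s))$ is a continuation. If $E'=\emptyset$, no student of $X$ moves.
\end{description}
For (N2), note that otherwise $g$ would be the unique top student of $D_t(\nu)$ without holding $t$. Property (N3) follows from Lemma~\ref{lm:cont}(i) and the maximality of $A$.

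Conversely, suppose that every student is assigned to her home or to a school on her list, with at most one student in each seat. The definition of stability gives the following test.
\begin{description}
\item[(N4)] The matching is an upgrade if every ordinary seat is occupied, the conclusion of (N2) holds for every guarded seat whose owner moves, and every core holds a member of $\C(X\setminus E')$, where $E'$ is its set of escaping students.
\end{description}

Optional seats occur only in Case~1. In Cases~3 and~4, all schools satisfy (R2) and $\mu$ is maximal, so Lemma~\ref{lm:cont}(ii) applies to the whole network.

\subsubsection{Proof of Part (a)}
Two facts about the exchange graph of a network will be used. A student with home $\vn$ has no incoming arc. The owner of a guarded seat has an incoming arc only from the guard.

\medskip\noindent\textbf{Case 1.}
Take one core, and put an optional seat at the head of the list of $x$. Only $x$ could escape, and (N3) rules this out. So $\mu$ is constrained efficient. It is not maximal, because $x$ wants the empty optional seat.

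\medskip\noindent\textbf{Case 2.}
If $|A|<r(X)$, take the core alone. Then $\mu$ is constrained efficient by (N3), but it is not maximal.

Otherwise, let $b_p$ own a seat $h_p$ for $p=1,2$. A new student $g$ guards both seats and has the list $h_2,h_1$. Put $h_1$ at the head of the list of $x$. The matching $\mu$ is maximal. Assigning $x$ to $h_1$, $g$ to $h_2$, and $B$ to the core gives an upgrade by (N4). However, no cycle passes through $g$, and hence none passes through $b_1$ or $b_2$. The remaining matched students are those of $A$, among whom there are no arcs. So there is no PSIC.

\medskip\noindent\textbf{Case 3.}
Let each $b\in K$ own a seat $h_b$ guarded by $a$. Since $|E|=|K|$ and $a\in E\setminus K$, there is a bijection $\pi\colon E\to K$ without fixed points. Put $h_{\pi(i)}$ at the head of the list of each $i\in E$; student $a$ lists the other seats after her first one. The matching $\mu$ is maximal. Assigning each $i\in E$ to $h_{\pi(i)}$ and $B$ to the core gives an upgrade by (N4).

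A PSIC would lie in $A\cup K$ and would meet $K$. It would therefore pass through the guard $a$. The predecessor of $a$ would be a student of $K$ who replaces $a$, and there is no such student.

\medskip\noindent\textbf{Case 4.}
Let $b_p$ own an unguarded seat $t_p$ for $p=1,2$, and give additional list entries only to $a_1$ and $a_2$. By Lemma~\ref{lm:cont}(ii), only $b_1$ and $b_2$ can enter the core $s$ in an upgrade, and as many students enter as leave. By (N3) and the choice of the four students,
\begin{equation}\label{eq:square}
\nu(s)\in\{A,\ A-a_1+b_1,\ A-a_2+b_2\}.
\end{equation}
Now let $a_1$ list $t_2$, and let $a_2$ list $t_1$. Then $b_1\to a_1\to b_2\to a_2\to b_1$ is a PSIC. If $a_p$ escaped, then $b_{3-p}$ would have to enter the core by (N1), contrary to \eqref{eq:square}. So $\mu$ is constrained efficient. \qed

\subsubsection{Gates}
A \emph{gate} is a part of a network with two ordinary \emph{entry seats} $t_1,t_2$ and two \emph{exit students} $e_1,e_2$. The pair $(t_p,e_p)$ is its $p$th \emph{wire}. The gate is connected to the rest of the network only as follows: one outside student lists $t_p$, and one outside ordinary seat heads the list of $e_p$. In neither connection is the student a guard of the seat.

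Wire $p$ is \emph{entered} if the outside student holds $t_p$. Student $e_p$ \emph{exits} if she holds the outside seat.

\begin{lm}\label{lm:gate}
In each of the four cases, there is a gate with the following properties. In any network made of copies of this gate and further ordinary seats, every upgrade satisfies (G1)--(G3).
\begin{description}
\item[(G1)] If wire $p$ is entered, then $e_p$ exits.
\item[(G2)] The two wires are not both entered.
\item[(G3)] If a student of the gate moves, then $e_1$ or $e_2$ exits.
\end{description}
In addition, each wire can be \emph{activated}:
\begin{description}
\item[(G4)] For each $p$, the students of the gate can be reassigned so that wire $p$ is entered, $e_p$ exits, $e_{3-p}$ and the owner of $t_{3-p}$ stay at home, and the schools of the gate pass the test (N4).
\end{description}
\end{lm}
\begin{proof}
In Cases~1 and~2, we first construct a \emph{funnel}. It has two entry seats $f_1,f_2$ and a single exit student $e$, and it has two properties.
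\begin{description}
\item[(F1)] In every upgrade in which a student of the funnel moves, $e$ exits.
\item[(F2)] Its students can be reassigned so that $e$ exits, outside students hold both $f_1$ and $f_2$, and its schools pass the test (N4).
\end{description}

\noindent\textbf{The funnel in Case 1.}
Take a core. Among the continuations $(Y,B)$ with $x\notin Y$, choose one with $Y$ inclusion-maximal; such continuations exist because $(\emptyset,\emptyset)$ is one. Put $E=X\setminus Y$. By the choice of $x$, there is a student $e\in E-x$, who will be the exit student.

Create ordinary seats $f_1$, $f_2$, and $h_i$ for $i\in E-e$. Each is guarded by $x$ and has a new owner, who lists only an optional seat of her own. Put $h_i$ at the head of the list of each $i\in E-e$. Student $x$ lists the other new ordinary seats immediately after $h_x$.

Only students of $E$ can escape. If $x$ escapes, then all of $E$ escapes, by (N3) and the maximality of $Y$, and so $e$ exits. If a new owner moves, then $x$ escapes by (N2). If a student of $X$ moves, then some student escapes by (N3). Either that student is $e$, who then exits, or she displaces a new owner. This proves (F1).

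For (F2), send each new owner to her optional seat, each $i\in E-e$ to $h_i$, and $e$ outside, and assign $B$ to the core. The guard $x$ obtains her first choice, as (N4) requires.

\medskip\noindent\textbf{The funnel in Case 2.}
Take a core, let $b_p$ own the unguarded seat $f_p$, and let $e=x$. Only $x$ can escape, so (F1) follows from (N3). For (F2), let $x$ exit and assign $B$ to the core. Both $b_1$ and $b_2$ then leave their homes.

\medskip\noindent\textbf{The gate in Cases 1 and 2.}
Take two funnels, and let $e_p$ be the exit student of funnel $p$. Add an unguarded seat $z$ with a new owner $o$. For $p=1,2$, add the entry seat $t_p$ with a new owner $o_p$ and a new guard $g_p$. The list of $g_p$ is $z,t_p$. Student $o_p$ lists the seat $f_1$ of funnel $p$. Student $o$ lists the seats $f_2$ of both funnels.

If wire $p$ is entered, then $o_p$ moves into funnel $p$, so $e_p$ exits by (N1) and (F1). Moreover, $g_p$ must hold $z$ by (N2). This proves (G1) and (G2). If $g_p$ moves, then $o$ or $o_p$ moves. If $o$ or $o_p$ moves, then a student of a funnel moves. So (F1) gives (G3). For (G4), send $g_p$ to $z$, send $o_p$ and $o$ into funnel $p$, and apply (F2) to that funnel.

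\medskip\noindent\textbf{The gate in Case 3.}
The gate has two identical halves, each with its own core. In one half, let each $b\in K$ own an unguarded seat $h_b$. For each $i\in E-a$, create a seat $k_i$ with a new owner $d_i$ and guard $a$, and put $k_i$ at the head of the list of $i$. Student $a$ is the exit student of this half. She lists all the seats $k_i$ after her outside seat.

We claim that
\begin{equation}\label{eq:half}
\text{if any student of this half moves, then $a$ exits and every $d_i$ moves.}
\end{equation}
If a student of $X$ moves, some student of $E$ escapes by (N3). If this student is $i\ne a$, then $d_i$ moves by (N1). If some $d_i$ moves, then $a$ escapes by (N2). So $a$ escapes in every case.

Let $(Y',B')$ be the continuation given by (N3). We have $Y\subseteq Y'$ and $a\notin Y'$. The students of $(B'\cup(X\setminus Y'))\setminus A$ all move. By Lemma~\ref{lm:cont}(ii), they are matched under $\mu$, so they belong to $K$, and none of them replaces $a$. The same lemma gives $|B'|=|A|$. Thus $(Y',B')$ also violates (R3) for $a$, and the maximality of $Y$ gives $Y'=Y$. Each $i\in E-a$ therefore holds $k_i$. Hence every $d_i$ moves, and the only place to which $a$ can have escaped is her outside seat. This proves \eqref{eq:half}.

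There are $|E|$ seats $h_b$ and $|E|-1\ge1$ students $d_i$. Make one of these seats the entry seat of the half, and pair the others bijectively with the students $d_i$. Single out one student $d^*$ among the $d_i$, and call her paired seat $h^*$. Every other $d_i$ lists her paired seat.

Finally, add an unguarded seat $z$ with a new owner $o$. The students $d^*$ of both halves list $z$, and $o$ lists the seats $h^*$ of both halves.

If wire $p$ is entered, then by (N1) and \eqref{eq:half}, $e_p$ exits and the student $d^*$ of half $p$ holds $z$. This proves (G1) and (G2). If $o$ moves, she displaces a student of one half, so (G3) follows as well. For (G4), work in half $p$. Let $a$ exit, send each $i\in E-a$ to $k_i$, and assign $B$ to the core. This vacates all seats $h_b$. Send $d^*$ to $z$, $o$ to $h^*$, and every other $d_i$ to her paired seat. The entry seat is left for the outside student, and the guard $a$ has her first choice.

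\medskip\noindent\textbf{The gate in Case 4.}
Take a core, let $b_p$ own the unguarded entry seat $t_p$, and let $e_p=a_p$. The argument for \eqref{eq:square} applies to this core. If wire $p$ is entered, then $b_p$ enters the core, so (G1) and (G2) follow from \eqref{eq:square}. Property (G3) follows from (N3). For (G4), let $a_p$ exit and let $b_p$ replace her.
\end{proof}

\subsubsection{Proof of Part (b)}
Since $\C$ is fixed, an upgrade different from $\mu$ can be verified in polynomial time. So the problem is in coNP.

For hardness, take an instance of 3-SAT with clauses $1,\dots,m$, indexed cyclically. By the usual preprocessing, we may assume that no clause contains complementary literals and that every variable occurs with both signs. For each pair of complementary occurrences, create a gate, and give one of its wires to each of the two occurrences. Every occurrence receives at least one wire.

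For each clause $\ell$, create an unguarded ordinary seat $c_\ell$ with a new owner $v_\ell$. Connect the wires of each occurrence in clause $\ell$ in series. Student $v_\ell$ lists the entry seat of the first wire. The outside seat of each exit student is the entry seat of the next wire, or $c_{\ell+1}$ if her wire is the last. The network has $O(m^2)$ gates of constant size. We claim that $\mu$ has an upgrade $\nu\ne\mu$ if and only if the formula is satisfiable.

Given a satisfying assignment, select one true occurrence in each clause. No gate has both of its wires selected. Activate all selected wires by (G4), send each $v_\ell$ to the first selected wire of her clause, and leave the other gates unchanged. Each $c_{\ell+1}$ is then held by the last exit student of the occurrence selected in clause $\ell$. By (N4), this is an upgrade, and it differs from $\mu$.

Conversely, let $\nu\ne\mu$ be an upgrade. By (G3), either some $v_\ell$ moves or some exit student exits. In the latter case, following (G1) along her series shows that an exit student holds a clause seat, whose owner then moves. So some $v_\ell$ moves in either case.

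Whenever $v_\ell$ moves, she enters the first wire of an occurrence in clause $\ell$. By (G1), all wires of that occurrence are entered, and $v_{\ell+1}$ moves. Hence every clause has an occurrence all of whose wires are entered. By (G2), no two such occurrences are complementary. Making them true satisfies the formula. \qed

\begin{proof}[Proof of Corollary~\ref{cor:PI}(iii)]
The correspondence $\C(X)=\{C(X)\}$ falls under Case~2. In the network of part~(b), we claim that every stable matching $\nu$ is an upgrade of $\mu$. An owner cannot be assigned below her seat, because she alone has top priority there. For a core $s$, we have $D_s(\nu)\subseteq X$. If a student of $A=C(X)$ were assigned below $s$, substitutability would put her in $C(D_s(\nu))=\nu(s)$, a contradiction. This proves the claim. So any constrained efficient matching differs from $\mu$ exactly when the formula is satisfiable.
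\end{proof}

\section{Applications}\label{sec:app}
The two main theorems reduce the analysis of an admission rule to checking (R1)--(R4). We give one regular family and three rules that are not regular.

\subsection*{Divisions with Their Own Committees}
Partition the students into divisions $I_1,\dots,I_m$. Each division has a nonempty set of referees, and each referee ranks its students strictly. Let $T(Z)$ be the set of students who are ranked first in $Z\cap I_d$ by some referee of their division $d$. A set $A\subseteq X$ is \emph{admissible for $X$} if it has an ordering $i_1,\dots,i_k$ with $i_t\in T(X\setminus\{i_1,\dots,i_{t-1}\})$ for every $t$.

Let $\cF$ be the family of independent sets of a matroid on $I$, and suppose that membership in $\cF$ depends only on the head counts $|A\cap I_d|$. A total capacity with nested caps on groups of divisions is an example. Let $\C(X)$ consist of the bases of $X$ that are admissible for $X$.

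With one division, this is admissions by a committee \citep{EK19}. If the referees are all the linear extensions of a partial order, we obtain the priorities of \citet{KO21}. With several divisions, we obtain a model in the spirit of the multidivisional organizations of \citet{CKK19}, with disjoint applicant pools. The correspondence need not be acceptant, and it need not be rationalizable \citep[Appendix~D]{BIK25}.

\begin{prop}\label{prop:div}
This correspondence is regular.
\end{prop}
\begin{proof}
Two facts follow directly from the definition. If $A$ is admissible for $X$ and $Y\subseteq X$, then $A\cap Y$ is admissible for $Y$. If $A$ is admissible for $X$ and $b\in T(X\setminus A)$, then so is $A+b$.

Suppose that an admissible independent set is not a basis of the pool. Some student can be added to it, and then so can a top remaining student of the same division. Thus every admissible independent set extends to a chosen set. This shows that $\C(X)\ne\emptyset$ and proves (R1). Condition (R2) holds because $r$ is the matroid rank.

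For $A\in\C(X)$, we claim that $b$ replaces $a$ if and only if
\begin{equation}\label{eq:div}
A-a+b\in\cF\quad\text{and}\quad b\in T(X\setminus A).
\end{equation}
If $b$ replaces $a$, the first fact shows that $\{b\}$ is admissible for $X\setminus A$. Conversely, under \eqref{eq:div}, the set $A+b$ is admissible for $X$. So $A-a+b$ is an admissible basis of $X-a$.

In (R3), both $A$ and $B$ are bases of $X$. Hence $A-a+j\in\cF$ for some $j\in B\setminus A$, say $j\in I_d$. The nonempty set $(B\setminus A)\cap I_d$ is admissible for $(Y\setminus A)\cap I_d$. So it contains a student $b'$ whom some referee ranks first in $(Y\setminus A)\cap I_d$. Let $b$ be that referee's first choice in $(X\setminus A)\cap I_d$. Either $b\notin Y$ or $b=b'\in B$. Since $b$ and $j$ belong to the same division, $b$ replaces $a$ by \eqref{eq:div}.

In (R4), we have $b_1,b_2\in T(X\setminus A)$, and $A-a_p+b_q\in\cF$ exactly when $p=q$. The unique circuit in $A+b_2$ contains $a_2$ and avoids $a_1$. It is therefore also the unique circuit in $(A-a_1+b_1)+b_2$, so $A-a_1-a_2+b_1+b_2$ is a basis. This set is admissible for $X-a_1-a_2$, because $A+b_1+b_2$ is admissible for $X$.
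\end{proof}

With such schools, every stable matching is maximal, so it is constrained efficient exactly when it has no PSIC.

\begin{remark}
Condition (R4) does not follow from the other three. Take the divisions $\{a_1,b_1\}$, $\{a_2,b_2\}$, and $\{y\}$, with $a_p$ ranked above $b_p$. Allow two students in total and one per division. Now delete the single choice $\{b_1,b_2\}$ from $\C(\{b_1,b_2,y\})$. Condition (R2) survives. So does (R1), because $\{b_1,b_2\}$ is not chosen from any larger pool.

Up to symmetry, the only replacement lost is that of $a_1$ by $b_1$ at $(\{a_1,b_1,b_2,y\},\{a_1,b_2\})$. There, $y$ replaces $a_1$. Every continuation $(Y,B)$ with $|B|=2$ and $a_1\notin B$ has $y\in B$ or $y\notin Y$, so (R3) survives too. However, (R4) fails at $(I,\{a_1,a_2\})$.
\end{remark}

\subsection*{Constraints without Priorities}
Let $\cF$ be a nonempty family closed under taking subsets, and let $\C(X)=\{A\subseteq X:A\in\cF\}$. If $\cF$ is a matroid, then $\C$ is PI and LAD \citep[Remark~3]{BIK25}, and hence regular. Otherwise, some $X$ has two maximal feasible subsets of different sizes, so (R2) fails while (R1) holds. Thus every fixed constraint that is not a matroid, combined with ordinary seats, makes testing constrained efficiency coNP-complete.

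\subsection*{Score Tolerances with Type Quotas}
Suppose that one student has priority over another only if her score is higher by at least $2$. This is a partial order, so it is regular under a capacity alone. Type quotas with a weak priority order are regular as well, since they give a weighted matroid. The combination of the two need not be.

Take capacity $2$ and at most one student of each of the types $\{a,z\}$, $\{a',b'\}$, and $\{b\}$. Let $a$ and $z$ score $2$, let $b$ and $b'$ score $1$, and let $a'$ score $0$. The school may choose any maximal feasible set in which no rejected student can feasibly take the place of a student over whom she has priority.

Then $A=\{a,a'\}\in\C^*(I)$, and $(\{z,b,b'\},\{b,b'\})$ is a continuation. Student $b'$ does not replace $a$, because $\{a',b'\}$ is infeasible. Nor does $b$, because $z$ could take the place of $a'$ in $\{a',b\}$. So (R3) fails, and Theorem~\ref{thm:converse} applies.

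\subsection*{Intransitive Priorities}
Consider a school with one seat that may choose any student over whom no other applicant has priority. Let $a$ have priority over $y$, $z$, and $b$. Let $y$ have priority over $z$, and $z$ over $b$, with no other comparisons. This relation is acyclic but not transitive.

At $(I,\{a\})$, only $y$ replaces $a$. The continuation $(\{y,b\},\{b\})$ therefore violates (R3). Hence testing constrained efficiency under acyclic priorities is coNP-complete, even if every school has one seat.

\section{Conclusion}\label{sec:conclusion}
We have shown that regularity is exactly what the cycle characterization of constrained efficiency requires. Unless $\mathrm{P}=\mathrm{NP}$, it is also the boundary of efficient testing. Among PI correspondences, it reduces to monotonicity of the rank.

Two questions remain. Our hardness result allows single-seat schools with ties, and domains that exclude them can be tractable for other reasons, as with single-valued PI choice functions. A classification of those domains would be of interest. Also, when no initial matching has to be improved, we have proved hardness of finding a constrained efficient matching only in the setting of Corollary~\ref{cor:PI}(iii). We do not know the exact boundary for that search problem.

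\end{document}
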